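# Fractal dimension and basin entropy at a single scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary basin entropy can reveal a fractal basin boundary using balls of one radius. The existing tests, however, give only a sufficient condition and no value for the dimension. We show that the same data measure the dimension of boundaries that are $\delta$-flat in the sense of Reifenberg. In any phase space dimension $D\ge2$, and with any number $m\ge4$ of trajectories per ball,
$$\log(S_{\rm flat}/S_{bb})=\kappa\,(1-\alpha)\,(1+O(\delta)),$$
where $\alpha$ is the uncertainty exponent and $\kappa>0$ is an explicit constant depending only on $D$ and $m$. The law holds at every small radius when the uncertain fraction follows a power law, and on average over radii otherwise. It follows from a formula that expresses the distribution of basin probabilities at one radius through pairs of trajectories at all finer scales. Some geometric hypothesis is unavoidable: we construct fractal boundaries whose whole histogram of outcomes tends to that of a smooth boundary.

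## Why ask more of a single scale?

Deterministic equations do not guarantee predictable outcomes. When several attractors coexist, a small error in the initial condition may change the final state. How often this happens depends on the boundary between the basins. The fraction of initial conditions that are uncertain at resolution $\varepsilon$ scales as $\varepsilon^\alpha$, where $D-\alpha$ is the dimension of the boundary [1]. Measuring $\alpha$ normally requires many resolutions, which an experiment may not offer.

The basin entropy [2] uses more of the information available at one resolution, since it records the proportions in which a ball of initial conditions is shared among the basins. Its average over boundary balls, $S_{bb}$, led to the $\log2$ criterion for fractality [2] and to a finer test by Puy *et al.* [3]. A straight boundary probed with disks has $S_{bb}=0.4395093\ldots$, and a significant departure from this value is read as evidence that $\alpha<1$. Daza, Wagemakers and Sanjuán [4] present this test as the most precise single-scale criterion, and Puy *et al.* suggest that the full distribution of probabilities might improve it. Methods that give a value of $\alpha$, whether from the basin entropy [5] or from the recent local probe of Vilela *et al.* [6], still vary the scale.

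Can one radius tell us how fractal a boundary is? We answer this for boundaries that stay close to a hyperplane at every small scale, with a hyperplane that may turn as we zoom in. They include flat snowflakes and the quasicircle boundaries of nearly circular Julia sets [7]. Their dimension is close to $D-1$, so they are easily mistaken for smooth ones.

Several of our tools have a history. The flatness condition is Reifenberg's [8], and the smoothing of a flat boundary by level sets is due to Hong and Wang [9]. The link between squared deviations from flatness and growth of area goes back to Jones and Bishop [10], with higher-dimensional versions in [11]. Cheeger, Kleiner and Naor [12] used alternations of a set along lines to measure its distance from a half-space. The gradient of a pair interaction is the nonlocal mean curvature of [13]. We prove the forms of these ideas that we need. To our knowledge, the reduction from balls to pairs and the resulting law are new.

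## What is measured in a ball?

Let one basin be a bounded open set $E\subset\mathbb R^D$, $D\ge2$, with boundary $\Gamma$. The second basin lies outside it. Let $V(\varepsilon)$ be the volume of the points within $\varepsilon$ of $\Gamma$. We assume that $\alpha=\lim_{\varepsilon\to0}\log V(\varepsilon)/\log\varepsilon$ exists.

The boundary is **$\delta$-flat** if the following holds for some $r_0>0$. For every $x\in\Gamma$ and $r\le r_0$, there is a half-space, bounded by a hyperplane through $x$, that coincides with $E$ at all points of $B(x,r)$ farther than $\delta r$ from that hyperplane.

Let $p_\varepsilon(x)$ be the fraction of $B(x,\varepsilon)$ that lies in $E$. A **statistic** is a function $F\in C^3[0,1]$ with $F(p)=F(1-p)$ and $F(0)=0$. We write
$$\Sigma_F(\varepsilon)=\int F(p_\varepsilon(x))\,dx .$$

In practice the probabilities are estimated from finitely many trajectories. Choose the center of a ball uniformly at random, and launch $m$ independent uniform initial conditions inside it. Suppose that $j$ of them belong to $E$. The ball counts as a boundary ball if $0<j<m$, and its entropy is $H(j/m)$, where $H(p)=-p\log p-(1-p)\log(1-p)$. As the number of balls grows, the measured boundary basin entropy converges to
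$$S_{bb}(\varepsilon)=\frac{\Sigma_{F_m}(\varepsilon)}{\Sigma_{G_m}(\varepsilon)},\tag{1}$$
where
$$F_m(p)=\sum_{j=0}^m\binom mj p^j(1-p)^{m-j}H(j/m),\qquad G_m(p)=1-p^m-(1-p)^m .$$

For comparison with a flat boundary, let $P(n)$ be the fraction of a unit ball centered at height $n\in[-1,1]$ that lies below height zero. Throughout, $s=\sqrt{1-n^2}$ is the radius of the section cut by the hyperplane, and $\beta_D$ is the volume of the unit ball of $\mathbb R^D$. Thus $P'=-(\beta_{D-1}/\beta_D)s^{D-1}$. Define
$$I_F=\int_{-1}^1F(P)\,dn,\qquad w_F(n)=-\frac{F''(P)\,P'^2\,s^2}{D+1}.\tag{2}$$
Since $(P's^2)'=-(D+1)nP'$, two integrations by parts give $\int_{-1}^1 w_F\,dn=I_F$. The flat value of Eq. (1) is $S_{\rm flat}=I_{F_m}/I_{G_m}$. For $D=2$, it tends to the constant of [3] as $m\to\infty$.

We also need the classical experiment with pairs of initial conditions. For $h\in\mathbb R^D$, let $K(h)$ be the volume common to two unit balls of $\mathbb R^{D-1}$ whose centers are $|h|$ apart. This kernel is radial, Lipschitz and supported in $|h|\le2$. The quantity
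$$U(t)=t^{-D}\iint K\Big(\frac{x-x'}t\Big)1_E(x)\,(1-1_E(x'))\,dx\,dx'$$
is proportional to the probability that a random perturbation of size $t$ changes the final state.

For a half-space, $U$ equals $c_0t$ per unit area. Polar coordinates give
$$c_0=\frac12\int_{\mathbb R^D}K(h)|h_D|\,dh=\frac1{D-1}\int_{\mathbb R^{D-1}}K(\xi,0)|\xi|^2d\xi=\frac{2\beta_{D-1}^2}{D+1}.\tag{3}$$
The last step uses the mean square distance $2(D-1)/(D+1)$ between two points of the unit ball of $\mathbb R^{D-1}$. We call $Z(t)=U(t)/(c_0t)$ the apparent area of the boundary at scale $t$.

Fix a power of two $t_0\le r_0/200$. The growth of the apparent area per octave, and its local average, are
$$\eta(t)=\log\frac{Z(t)}{Z(2t)},\qquad \hat\eta(\varepsilon)=\sum_{k\in\mathbb Z:\ 2^k\varepsilon\le4t_0}2^{-|k|}\,\eta(2^k\varepsilon).$$

Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $D$ and on the statistics considered. The same is true of the threshold $\delta_0$ below. Terms $o(1)$ refer to $\varepsilon\to0$ and may depend on $E$.

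## Fractal dimension at a single scale

**Theorem 1.** *Let $m\ge4$, and let $\Gamma$ be $\delta$-flat with $\delta\le\delta_0$. Put $\Delta(\varepsilon)=\log(S_{\rm flat}/S_{bb}(\varepsilon))$. With $F=F_m$ and $G=G_m$, define*
$$\kappa=\int_{-1}^1\Big(\frac{F(P)}{I_F}-\frac{G(P)}{I_G}\Big)\Big(\log s-\frac1{s^2}\Big)dn .\tag{4}$$
*Then $\kappa>0$, and the following hold.*

*(i) If $U(\lambda t)/U(t)\to\lambda^\alpha$ as $t\to0$ for every $\lambda>0$, as happens for a power law, then*
$$\limsup_{\varepsilon\to0}\big|\Delta(\varepsilon)-\kappa(1-\alpha)\big|\le C\delta\,(1-\alpha).\tag{5}$$

*(ii) Without that assumption, Eq. (5) holds with $\Delta(\varepsilon)$ replaced by its logarithmic mean*
$$\frac1{\log(t_0/\varepsilon)}\int_\varepsilon^{t_0}\Delta(t)\,\frac{dt}t .$$

*Parts (i) and (ii) also hold for the ratio $\Sigma_F/\Sigma_G$ of any two statistics that are positive on $(0,1)$. The flat value is then $I_F/I_G$, and $\kappa$, given by Eq. (4), may have either sign.*

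Thus $\Delta/\kappa$ measures the excess dimension $1-\alpha$, and one does not need to know $\delta$ to compute it. The error is relative, so the estimate remains valid however small $1-\alpha$ is. In particular, once $C\delta<\kappa$, the entropy test becomes necessary as well as sufficient: the deviation tends to zero, in the sense of (i) or (ii), exactly when $\alpha=1$.

The condition $m\ge4$ is optimal. For $m=2$ or $3$, all boundary balls have the same entropy.

For $m=4$, the entropy is an affine function of the frequency $q_{22}$ of $2{:}2$ splits among boundary balls. We can apply the theorem directly to this frequency, taking $F=6p^2(1-p)^2$ and $G=G_4$. In three dimensions $P(1-P)=s^4(3+s^2)/16$, so the integrals are elementary. They give the flat value $q_{22}=81/259$ and $\kappa\approx0.170$.

The reason that one radius suffices is the following formula.

**Theorem 2.** *Let $\Gamma$ be $\delta$-flat with $\delta\le\delta_0$. Then $0\le\eta(t)\le C\delta^2$ for $t\le4t_0$, and every statistic $F$ satisfies*
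$$\Sigma_F(\varepsilon)=\varepsilon\int_{-1}^1w_F(n)\,Z(s\varepsilon)\,dn+\varepsilon Z(\varepsilon)\big[O(\delta\,\hat\eta(\varepsilon))+o(1)\big].\tag{6}$$

A ball that meets the boundary near its rim cuts a small section, and so responds to the apparent area at the finer scale $s\varepsilon$. Moreover, Eq. (2) can be solved for $F$ when $w_F$ is any smooth even function with compact support in $(-1,1)$. The distribution of probabilities at one radius therefore contains the smoothed pair-uncertainty curve at the scales below it.

The next two sections prove both theorems.

## Flat boundaries across scales

We begin by measuring the deviation from flatness in mean square. For $r\le8t_0$, let $\rho$ be the power of two with $r\le\rho<2r$. Fix a maximal $\rho$-separated set $x_1,\dots,x_M$ in $\Gamma$. For each $i$, choose a half-space $\Pi_i$ that minimizes
$$\omega_i^2=\rho^{-D-1}\int_{B(x_i,20\rho)}|1_E-1_{\Pi_i}|\,|z_i|\,dx,$$
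where $z_i$ is the signed distance to $\partial\Pi_i$. Put
$$b(r)=\frac1M\sum_i\omega_i^2 .$$
This function is constant on each dyadic range of $r$. Balls of radius $C\rho$ around the $x_i$ have bounded overlap.

We repeatedly use an elementary inequality. If $|g|\le1$ on a ball of bounded radius and $z$ is the signed distance to a hyperplane, then
$$\Big(\int|g|\Big)^2\le C\int|g|\,|z|.\tag{7}$$
To see this, split the first integral at $|z|=a$ and optimize over $a$.

Next we smooth the boundary. Fix a smooth radial probability density $\varphi$ that is positive exactly on the open unit ball, and let $\varphi_r=r^{-D}\varphi(\cdot/r)$. Define
$$E_r=\{\varphi_r*1_E>1/2\},\qquad \Gamma_r=\partial E_r,$$
and let $A(r)$ be the area of $\Gamma_r$.

**Lemma 1.** *For $r\le8t_0$:*

*(a) We have $\omega_i\le C\delta$. In $B(x_i,20\rho)$, the set $E$ coincides with $\Pi_i$ wherever $|z_i|>C\delta\rho$.*

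*(b) In $B(x_i,19\rho)$, the set $E_r$ is the region below a smooth graph over $\partial\Pi_i$. Its height is $O(\omega_ir)$, its slope is $O(\omega_i)$, and its curvatures are $O(\omega_i/r)$. Its normal velocity $v$ as $r$ varies is $O(\omega_i)$.*

*(c) The function $g=1_E-1_{E_r}$ is supported in $\bigcup_iB(x_i,2\rho)$. On $B(x_i,10\rho)$ it vanishes where $|z_i|>C\delta r$, and it satisfies $\int|g|\le C\omega_ir^D$ and $\int|g||z_i|\le C\omega_i^2r^{D+1}$.*

*(d) We have $A(r)\asymp Mr^{D-1}\asymp V(r)/r$ and $|d\log A/d\log r|\le Cb(r)$.*

*Proof.* The half-space provided by flatness is a competitor in the minimization, so $\omega_i\le C\delta$. By Eq. (7), $E$ and $\Pi_i$ differ in $B(x_i,20\rho)$ by a volume $O(\omega_i\rho^D)$. The two half-spaces therefore differ there by a volume $O(\delta\rho^D)$. This forces their boundaries to be $O(\delta\rho)$ apart, and proves (a).

The same volume bound shows that, in $B(x_i,19\rho)$, the function $\varphi_r*(1_E-1_{\Pi_i})$ has derivatives of order $k\le2$ in $(x,r)$ of size $O(\omega_ir^{-k})$. Also $\varphi_r*1_{\Pi_i}=\Theta(z_i/r)$, where $\Theta$ is a fixed monotone function with $\Theta(0)=1/2$ and $\Theta'(0)\ne0$. Hence $|z_i|\le C\omega_ir$ on the level set, and the implicit function theorem gives (b).

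The sets $E$ and $E_r$ agree at distance greater than $r$ from $\Gamma$. Comparing each of them with $\Pi_i$ gives the rest of (c).

The balls $B(x_i,2\rho)$ cover $\Gamma_r$ and the $r$-neighborhood of $\Gamma$, while the balls $B(x_i,\rho/2)$ are disjoint. Together with (a) and (b), this gives the comparisons in (d). Finally, $A'(r)$ is the integral of $v$ times the sum of the curvatures, which is $O(r^{D-2}\sum_i\omega_i^2)$. ∎

For $y\in\Gamma_r$, write $\omega(y)=\omega_i$, where $x_i$ is a nearest net point. Then $\int_{\Gamma_r}\omega^2\le Cb(r)A(r)$.

**Lemma 2.** *For $t\le8t_0$, we have $Z(t)=A(t)\,(1+O(b(t)))$.*

*Proof.* Rescale so that $t=1$, and let $g=1_E-1_{E_1}$. Replacing $E_1$ by $E$ changes $U$ by
$$\int g\;K*(1-2\cdot1_{E_1})-\iint K(x-x')g(x)g(x')\,dx\,dx'.$$
For a half-space, $K*(1-2\cdot1_{\Pi_i})$ is odd and Lipschitz in $z_i$. The convolution in the first term is therefore $O(|z_i|+\omega_i)$ on $B(x_i,2\rho)$. By Lemma 1(c), both terms are $O(\sum_i\omega_i^2)=O(bA)$.

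It remains to treat $E_1$. Twice its value of $U$ is the integral over $x$ of the $K$-weighted volume of the phase opposite to that of $x$. Use normal coordinates $x=y+n\nu(y)$, with $y\in\Gamma_1$, outer normal $\nu$ and $|n|<2$. They are valid by Lemma 1(b). Their Jacobian is $1+n\,\mathsf h(y)+O(\omega^2)$, where $\mathsf h=O(\omega)$ is the sum of the curvatures.

The integrand equals $Q(n)+\operatorname{sgn}(n)\,a(n)$. Here $Q$ is the even profile of a half-space, with $\int Q=2c_0$. The term $a(n)$ is the convolution of $K$ with the difference between the indicators of $E_1$ and of its tangent half-space at $y$.

Near $y$, that difference is supported in a slab of width $O(\omega)$. Thus $a=O(\omega)$. Since $K$ is Lipschitz and even in the normal coordinate, we also have $a(n)-a(-n)=O(\omega^2)$. Finally, $\int nQ(n)\,dn=0$. The integral over $n$ is therefore $2c_0+O(\omega^2)$, and integration over $y$ finishes the proof. ∎

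In particular $U(t)\asymp V(t)$, so pairs and balls define the same exponent $\alpha$. We also obtain $|\eta|\le C\delta^2$.

The next lemma bounds the roughness by the growth of the area. This is what makes the error in Theorem 1 relative.

**Lemma 3.** *We have $\eta\ge0$, and $b(t)\le C\eta(4t)$ for $t\le t_0$.*

*Proof.* Call a collinear triple $(x-h,x,x+h)$ *alternating* if its endpoints have the same final state and its midpoint has the other. Let $N(h)$ be the volume of the set of such $x$. Let $\mu(h)$ be the volume of the set where $1_E(x)\ne1_E(x+h)$. Counting changes of state along a triple gives $2\mu(h)-\mu(2h)=2N(h)$. Since $U(t)=\frac12\int K(h)\mu(th)\,dh$, it follows that
$$Z(t)-Z(2t)=\frac1{2c_0t}\int K(h)\,N(th)\,dh\ \ge0.\tag{8}$$

We now bound $\omega_i^2$ by the measure of alternating triples near $x_i$. Rescale so that $\rho=1$. Use coordinates $(\xi,a)\in\mathbb R^{D-1}\times\mathbb R$, centered at $x_i$, in which the flatness half-space for $B(x_i,30)$ is $\{a<0\}$.

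For $|\xi|\le21$, let $\sigma_\xi(a)$ be the indicator of $E$ in the column over $\xi$, extended by $1$ below $-20$ and by $0$ above $20$. Define
$$f(\xi)=\int(\sigma_\xi-1_{a<0})\,da,\qquad g_\xi=\sigma_\xi-1_{a<f(\xi)},\qquad e(\xi)=\int|g_\xi|\,|a-f(\xi)|\,da .$$
Then $\int g_\xi\,da=0$ and $\int a\,g_\xi\,da=e(\xi)$.

Take the three columns over $\xi-\zeta$, $\xi$ and $\xi+\zeta$, with $|\xi|\le20$ and $|\zeta|\le1$, and label them $1,2,3$. Consider heights $a_1$, $a_2=(a_1+a_3)/2$ and $a_3$. The indicator of alternation is
$$\sigma_2-\sigma_1\sigma_2-\sigma_2\sigma_3+\sigma_1\sigma_3,$$
and it vanishes unless all three heights are $O(\delta)$. Substitute $\sigma_j=1_{a<f_j}+g_j$ and integrate over $(a_1,a_3)$. There are four kinds of terms.

- The terms without any $g_j$ give the area of a triangle, $\frac12(f_1-2f_2+f_3)^2$.
- The term linear in $g_1$ gives $\int g_1(a_1)(a_1+f_3-2f_2)\,da_1=e_1$. Likewise, the term linear in $g_3$ gives $e_3$.
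- The term linear in $g_2$ gives $2\int g_2(a_2)(2a_2-f_1-f_3)\,da_2=4e_2$.
- The products $g_jg_k$ give zero, because any two of the heights can serve as integration variables.

Hence the measure of the alternating pairs $(a_1,a_3)$ is exactly
$$\tfrac12\big(\partial^2_\zeta f(\xi)\big)^2+e_1+4e_2+e_3,\qquad \partial^2_\zeta f(\xi):=f(\xi+\zeta)-2f(\xi)+f(\xi-\zeta).\tag{9}$$
Let $N_i$ be the integral of this expression over $|\xi|\le20$ and $|\zeta|\le1$.

Choose a smooth even probability density $\psi$ supported in $|\zeta|<1$. Then
$$\psi*f-f=\tfrac12\int\psi(\zeta)\,\partial^2_\zeta f\,d\zeta,\qquad \nabla^2(\psi*f)=\tfrac12\int\nabla^2\psi(\zeta)\,\partial^2_\zeta f\,d\zeta .$$
Both functions have squared $L^2$ norm at most $CN_i$ on $|\xi|\le20$. Two applications of Poincaré's inequality give an affine function $l$ with $\int_{|\xi|\le20}|f-l|^2\le CN_i$.

In each column,
$$\int|\sigma_\xi-1_{a<l}|\,|a-l|\,da\le4|f-l|^2+2e .$$
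Indeed, the heights with $|a-l|\le2|f-l|$ contribute at most the first term. The other heights lie on the same side of $f$ and of $l$, and satisfy $|a-l|\le2|a-f|$. Using $\{a<l\}$ as a competitor, we obtain $\omega_i^2\le CN_i$.

Now sum over $i$ and restore the scale. Bounded overlap and Eq. (8) give
$$b(t)A(t)\le C\rho^{-D-1}\int_{|h|\le2\rho}N(h)\,dh\le C\,\big(Z(4t)-Z(8t)\big).$$
The last difference is at most $Z(4t)\,\eta(4t)$, and $Z(4t)\asymp A(t)$. ∎

Since $Z(2t)\le Z(t)$ and $Z\asymp A$, we also have $A(t)\le CA(\varepsilon)$ for $\varepsilon\le t\le t_0$. In particular, $Z(\varepsilon)$ stays bounded away from zero.

## From balls to pairs

We compare a statistic with a pair interaction chosen to have the same second variation at every half-space. Rescale so that $\varepsilon=1$, and let $\chi=1_{B(0,1)}/\beta_D$. Define the Lipschitz radial kernel
$$K_F(h)=-\frac1{2\beta_D^2}\int_{-1}^1F''(P(n))\,s^{D-1}K(h/s)\,dn .$$
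For compactly supported $u:\mathbb R^D\to[0,1]$, put
$$\mathcal D(u)=\int F(\chi*u)\,dx-\iint K_F(x-x')\,u(x)\,(1-u(x'))\,dx\,dx'.$$
By Eqs. (2) and (3),
$$\mathcal D(1_E)=\Sigma_F(1)-\int_{-1}^1w_F(n)Z(s)\,dn .$$
This is the error to be estimated in Theorem 2.

The functional $\mathcal D$ is differentiable in $L^1$, with the continuous gradient
$$T_u=\chi*F'(\chi*u)-K_F*(1-2u).$$
The value $T_u(x)$ depends only on $u$ in $B(x,2)$, so it also makes sense for half-spaces.

**Lemma 4.** *For every half-space $\Pi$, with signed distance $z$ to its boundary, and every $u:\mathbb R^D\to[0,1]$,*
$$|T_u(x)|\le C\Big(z(x)^2+\int_{B(x,2)}|u-1_\Pi|\,|z|\Big).$$

*Proof.* Let $g=u-1_\Pi$. Since $F'''$ is bounded, Taylor's formula gives
$$T_u(x)=T_{1_\Pi}(x)+\int L(x,x')g(x')\,dx'+O\Big(\Big(\int_{B(x,2)}|g|\Big)^2\Big),\tag{10}$$
where
$$L(x,x')=\int\chi(x-y)\chi(x'-y)\,F''\big((\chi*1_\Pi)(y)\big)\,dy+2K_F(x-x').$$
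The kernel $L$ is Lipschitz, and it vanishes for $|x-x'|\ge2$.

Suppose that $x$ and $x'$ both lie on $\partial\Pi$. The centers $y$ at height $n$ that are within distance one of both points fill a $(D-1)$-dimensional volume $s^{D-1}K((x-x')/s)$. The integral in $L$ therefore equals $-2K_F(x-x')$, and $L(x,x')=0$. Consequently, for arbitrary points,
$$|L(x,x')|\le C\,(|z(x)|+|z(x')|).$$

The function $T_{1_\Pi}$ depends only on $z$. It is odd, because $F'(1-p)=-F'(p)$. Moving $x$ in the normal direction is equivalent to moving the hyperplane the opposite way. Hence the derivative of $T_{1_\Pi}$ has absolute value $|\int_{\partial\Pi}L(x,x')\,dx'|\le C|z(x)|$, and so $T_{1_\Pi}(x)=O(z(x)^2)$.

Insert these two bounds in Eq. (10) and use Eq. (7). ∎

*Proof of Theorem 2.* The bounds on $\eta$ were established above. We deform $E$ into a fixed smooth set in two stages. We keep the units in which $\varepsilon=1$.

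First, interpolate linearly between $1_{E_1}$ and $1_E$, and call the interpolants $u_\lambda$. On $B(x_i,2\rho)$, Lemma 4 with $\Pi=\Pi_i$ gives $|T_{u_\lambda}|\le C(z_i^2+\omega_i^2)$. With $g=1_E-1_{E_1}$, Lemma 1(c) yields
$$|\mathcal D(1_E)-\mathcal D(1_{E_1})|\le C\sum_i\int_{B(x_i,2\rho)}|g|\,(z_i^2+\omega_i^2)\le C\delta\sum_i\omega_i^2\le C\delta\,b(1)A(1).$$

Second, follow the family $E_t$ from $t=1$ to the rescaled value of $t_0$. Within distance two of a point $y\in\Gamma_t$, the set $E_t$ differs from its tangent half-space only in a slab of width $O(\omega(y)/t)$. Lemma 4 with that half-space gives $|T_{1_{E_t}}(y)|\le C\omega(y)^2/t^2$. Since $|v|\le C\delta$,
$$\Big|\frac d{dt}\mathcal D(1_{E_t})\Big|=\Big|\int_{\Gamma_t}v\,T_{1_{E_t}}\Big|\le C\delta\,\frac{b(t)A(t)}{t^2}.$$

Return to the original units, and use $A(t)\le CA(\varepsilon)$ and Lemma 3. The two stages together change the error by at most
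$$C\delta\,\varepsilon A(\varepsilon)\sum_{k\ge0:\ 2^k\varepsilon\le t_0}2^{-k}b(2^k\varepsilon)\le C\delta\,\varepsilon Z(\varepsilon)\,\hat\eta(\varepsilon).$$

Finally, $E_{t_0}$ is a fixed smooth set. In normal coordinates, its ball statistic is $\varepsilon I_FA(t_0)+o(\varepsilon)$, and its apparent area tends to $A(t_0)$. Because $\int w_F=I_F$, its error is $o(\varepsilon)$. Since $Z(\varepsilon)$ is bounded below, Eq. (6) follows. ∎

*Proof of Theorem 1.* Put $\ell_\varepsilon(s)=\log(Z(s\varepsilon)/Z(\varepsilon))$. Lemmas 1(d) and 2 give
$$|\ell_\varepsilon(s)|\le C\Big(b(\varepsilon)+b(s\varepsilon)+\int_{s\varepsilon}^\varepsilon b(t)\frac{dt}t\Big).$$
Using $b\le C\delta^2$ and Lemma 3, respectively, we get
$$|\ell_\varepsilon(s)|\le C\delta^2\Big(1+\log\frac1s\Big),\qquad |\ell_\varepsilon(s)|\le \frac{C\hat\eta(\varepsilon)}s.\tag{11}$$
Therefore $Z(s\varepsilon)/Z(\varepsilon)=1+\ell_\varepsilon(s)+O(\delta^2\hat\eta(\varepsilon)/s^2)$.

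Insert this in Eq. (6), noting that $|w_F|\le Cs^4$. Divide by $\varepsilon Z(\varepsilon)I_F$ and take logarithms. The term $\int w_F\ell_\varepsilon\,dn$ is $O(\hat\eta)$, so its square is $O(\delta^2\hat\eta)$. Subtracting the result for $F$ from the one for $G$ gives
$$\Delta(\varepsilon)=\int_{-1}^1\Big(\frac{w_G}{I_G}-\frac{w_F}{I_F}\Big)\ell_\varepsilon(s)\,dn+O(\delta\,\hat\eta(\varepsilon))+o(1).\tag{12}$$

Under the hypothesis of (i), we have
$$\ell_\varepsilon(s)\to(1-\alpha)\log(1/s),\qquad \eta(\varepsilon)\to(1-\alpha)\log2 .$$
For (ii), we have $\log Z(t)=(1-\alpha+o(1))\log(1/t)$. The logarithmic mean of $\ell_t(s)$ telescopes to
$$\frac1{\log(t_0/\varepsilon)}\Big(\int_{s\varepsilon}^{\varepsilon}-\int_{st_0}^{t_0}\Big)\log Z(t)\,\frac{dt}t\ \longrightarrow\ (1-\alpha)\log\frac1s .$$
In the same way, the mean of each term $\eta(2^kt)$ in $\hat\eta(t)$ tends to $(1-\alpha)\log2$.

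In both cases dominated convergence applies, by Eq. (11) and the bound $\eta\le C\delta^2$. Equation (12) then gives Eq. (5), with
$$\kappa=\int_{-1}^1\Big(\frac{w_F}{I_F}-\frac{w_G}{I_G}\Big)\log s\,dn .$$
Two integrations by parts, whose boundary terms vanish, give
$$\int_{-1}^1w_F\log s\,dn=\int_{-1}^1F(P)\Big(\log s-\frac1{s^2}\Big)dn+\frac{D+2}{D+1}\,I_F .$$
This turns the last expression for $\kappa$ into Eq. (4).

It remains to show that $\kappa>0$ for $F_m$ and $G_m$. Write $p/(1-p)=e^\theta$ and $d_j=|j-m/2|$. By symmetry, $F_m/G_m$ is the average of $H(j/m)$ over $0<j<m$ with weights proportional to $\binom mj\cosh(d_j\theta)$.

For $\theta>0$, the derivative of this average is the covariance of $H(j/m)$ and $d_j\tanh(d_j\theta)$. The first quantity decreases with $d_j$ and the second increases. When $m\ge4$, $d_j$ takes at least two values, so the covariance is strictly negative.

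Hence $F_m(P)/G_m(P)$ is strictly decreasing in $|n|$, and so is $\log s-s^{-2}$. Equation (4) is a positive multiple of their covariance under the density $G_m(P)/I_{G_m}$. Thus $\kappa>0$. ∎

## Where the law holds and where it fails

A dynamical example is the map $z\mapsto z^2+c$ with small complex $c\neq0$. The Julia set separates the basin of the finite attracting fixed point from the basin of infinity. For $|c|<1/4$, it is the image of the unit circle under a holomorphic motion $h_c$ of the plane [14].

For three distinct points, the ratio
$$\frac{h_c(z_1)-h_c(z_0)}{h_c(z_2)-h_c(z_0)}$$
is holomorphic in $c$ and omits $0$ and $1$. By Schottky's theorem and the Schwarz lemma, it changes by $O(|c|)$, uniformly when its initial modulus is at most two. So on every disk, $h_c$ is a similarity up to a relative error $O(|c|)$. Applying this to disks of radius at most $|c|$ centered on the circle shows that the Julia set is $O(|c|)$-flat.

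Its Hausdorff and box dimensions agree, and they equal $1+|c|^2/(4\log2)+O(|c|^3)$ by Ruelle's formula [15]. Theorem 1(ii) therefore shows that every limit point of the logarithmic mean of $\Delta$ equals
$$\frac{\kappa\,|c|^2}{4\log2}+O(|c|^3).$$

Without a geometric hypothesis, even the full histogram of outcomes can miss a fractal boundary.

**Proposition.** *Fix $m\ge4$. For every sufficiently small $\alpha>0$, there is a planar set $E$, bounded by finitely many Jordan curves, with the following properties. Its uncertainty exponent is $\alpha$. As $\varepsilon\to0$, the frequency of every unordered split $j:(m-j)$ among boundary balls tends to its flat value.*

*Proof.* Let $\mathbf F(p)$ be the vector of the probabilities of these splits, for $1\le j\le m/2$. Its components are linearly independent polynomials.

Put $\gamma=2/\alpha-1$ and fix $q\in(0,1)$. Form a comb by attaching to the square $(0,1)\times(-1,0)$ the teeth
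$$\{(x,y):\ 0<x<1,\ \ 0\le y<x,\ \ 0<\operatorname{frac}(x^{-\gamma})<q\}.$$
Its boundary is a Jordan curve. Near abscissa $x$, the teeth have period $\Lambda(x)=x^{2/\alpha}/\gamma$.

Consider also straight stripes of period $\lambda$ that fill a fraction $q$ of the plane. Let $\mathbf f_q(\lambda)$ be the mean of $\mathbf F(p)$ over unit disks in this pattern. It tends to $\mathbf F(q)$ as $\lambda\to0$, and it is $O(1/\lambda)$ at infinity.

Fix a large $R$ and split the comb into three parts.

- Where $\Lambda<\varepsilon/R$, the boundary balls have centers in an area $O((\varepsilon/R)^\alpha)+o(\varepsilon^\alpha)$.
- Where $\Lambda>R\varepsilon$, including the sides of the square, the boundary has length $O(1+(R\varepsilon)^{\alpha-1})$. It contributes $O(\varepsilon+R^{\alpha-1}\varepsilon^\alpha)$.
- In between, the teeth have height much larger than $\varepsilon$. Away from their ends, they converge on the scale $\varepsilon$ to straight stripes. This part contributes $(1+o(1))\int x\,\mathbf f_q(\Lambda(x)/\varepsilon)\,dx$.

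The constants in these three estimates may depend on $\alpha$ and $q$. Substitute $\lambda=\Lambda(x)/\varepsilon$, and let first $\varepsilon\to0$ and then $R\to\infty$. This gives $V(\varepsilon)\asymp\varepsilon^\alpha$ and
$$(\gamma\varepsilon)^{-\alpha}\,\Sigma_{\mathbf F}(\varepsilon)\ \longrightarrow\ \frac\alpha2\int_0^\infty\mathbf f_q(\lambda)\,\lambda^{\alpha-1}d\lambda .\tag{13}$$
As $\alpha\to0$, the right-hand side tends to $\mathbf F(q)/2$.

The flat vector $\int\mathbf F(P(n))\,dn$ lies in the interior of the convex cone generated by the vectors $\mathbf F(q)$. Otherwise, some nonzero linear functional would be nonnegative on all of them and nonpositive on the flat vector. It would then vanish on all of them, contradicting linear independence.

The flat vector is therefore interior to the cone generated by finitely many $\mathbf F(q_k)$. For small $\alpha$, it remains a nonnegative combination of the corresponding vectors in Eq. (13). Dilating a comb by a factor $a$ multiplies its limit vector by $a^{2-\alpha}$. A disjoint union of suitably dilated combs realizes the required combination. ∎

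## Future perspectives

Our results concern two basins separated by a flat boundary. They do not cover Wada boundaries, or the Cantor families of curves typical of forced oscillators and chaotic scattering. The proposition shows that a result for those boundaries must also use some of their structure. Hyperbolicity is a natural candidate.

We have not estimated $\delta_0$ or $C$ numerically, so the range of parameters over which the law is accurate remains to be determined. The constants also depend on $m$. Indeed, Eq. (4) shows that $\kappa\to\infty$ as $m\to\infty$, because $G_m\to1$ on $(0,1)$ and $s^{-2}$ is not integrable. A finite number of trajectories per ball is thus part of the law. It would be useful to find the value of $m$, or more generally the pair of statistics, that minimizes the sampling error for a given total number of trajectories.

## Conclusions

For flat basin boundaries in any dimension, the data used to test fractality at a single scale also measure it. The logarithmic deficit of the measured boundary basin entropy equals an explicit constant times the excess dimension, up to a relative error of the order of the flatness. Four trajectories per ball are enough. The underlying reason is that balls of one radius cut the boundary in sections of all smaller radii, so their statistics contain the uncertainty of pairs of trajectories at all those scales.
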